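# Optimisation of band gaps in planar photonic crystals: the sharp logarithmic law and the failure of the bang-bang property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the following design problem for transverse magnetic waves in the plane: how should a permittivity $1\le\varepsilon\le C$ be chosen so that $-\varepsilon^{-1}\Delta$ has the widest possible spectral gap $(\alpha;\beta)$? We first prove that $\beta/\alpha\le 2\log C+O(\log\log C)$ for every gap of every medium, periodic or not, and that this bound is reached for every lattice and every band index. We then turn to the optimal crystals, which are commonly expected to take only the values $1$ and $C$. For every lattice and every band index, we prove that this is false once $C$ is large: every maximiser has a singular arc of positive measure, and the problem restricted to two-phase crystals has no solution. After rescaling, maximisers converge strongly to the profile of Maxwell's fish-eye lens.

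## 1 Introduction

### 1.1 Scope of the article

This article deals with an optimal design problem in which the control is the weight of an eigenvalue problem and is subject to pointwise constraints. Theorem 1 gives the optimal value at high contrast. Theorem 2 describes the optimisers and shows that they do not saturate the constraints.

**Motivation.** In a dielectric medium that is invariant in one direction, transverse magnetic (TM) waves of frequency $\omega$ solve $-\Delta u=\omega^2\varepsilon u$ in $\mathbb R^2$. Frequencies lying in a spectral gap cannot propagate, and wide gaps are the basic requirement for photonic mirrors, cavities and waveguides. The available materials restrict $\varepsilon$ to an interval $[1;C]$, where $C$ is called the contrast. This raises two questions:

> *How wide can a gap be at a given contrast? Is the best crystal made of the two extreme materials only?*

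**Optimisation problems for band gaps.** The mathematical study of this design problem goes back to Cox and Dobson [1]. It has since been addressed numerically by level set methods [4] and by semidefinite programming [9], and also for quasicrystals [15]. The designs found in this literature are two-phase, and several methods assume this from the outset.

### 1.2 Mathematical setup

#### 1.2.1 Statement of the problem

For $C>1$, let
$$\mathcal A_C:=\{\varepsilon\in L^\infty(\mathbb R^2),\ 1\le\varepsilon\le C\text{ a.e.}\}.$$
The operator $A_\varepsilon=-\varepsilon^{-1}\Delta$ is self-adjoint in $L^2(\varepsilon\,dx)$, with form $\int|\nabla u|^2$. A *gap* is an interval $(\alpha;\beta)$, $0<\alpha<\beta$, that does not meet its spectrum.

Let $\Gamma$ be a lattice with fundamental parallelogram $Y$, and let $\mathcal A_C(\Gamma)$ be the set of $\Gamma$-periodic elements of $\mathcal A_C$. For $k\in\mathbb R^2$, let $\lambda_1(k,\varepsilon)\le\lambda_2(k,\varepsilon)\le\dots$ be the eigenvalues of
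$$-\Delta u=\lambda\varepsilon u,\qquad u(\cdot+\gamma)=e^{ik\cdot\gamma}u\quad(\gamma\in\Gamma).$$
The corresponding eigenfunctions are the Bloch eigenfunctions. For $m\ge1$ we set
$$\alpha_m(\varepsilon):=\max_k\lambda_m(k,\varepsilon),\qquad\beta_m(\varepsilon):=\min_k\lambda_{m+1}(k,\varepsilon),\qquad\mathcal J_m:=\beta_m/\alpha_m .$$
If $\mathcal J_m(\varepsilon)>1$, then $(\alpha_m;\beta_m)$ is a gap. The problem under consideration is
$$\max_{\varepsilon\in\mathcal A_C(\Gamma)}\mathcal J_m(\varepsilon).\tag{$\mathbf P_C$}$$
The gap-to-midgap ratio, whether written with frequencies or with their squares, is an increasing function of $\mathcal J_m$ and has the same maximisers.

By the Rellich theorem, each $\lambda_n$ is jointly continuous in $(k,\varepsilon)$ for the weak-$*$ topology on $\varepsilon$. Hence $\mathcal J_m$ is weak-$*$ continuous and $(\mathbf P_C)$ has a solution.

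We call $\varepsilon$ *two-phase*, or *bang-bang*, if $\varepsilon\in\{1,C\}$ a.e. The set $\{1<\varepsilon<C\}$ is the *singular arc*.

#### 1.2.2 Related works

In dimension one, the first gap is maximised by a two-phase Bragg stack [12]. For Schrödinger operators, Kao and Osting [5] proved that one-dimensional optimal potentials are bang-bang for every band index.

In the plane, Paul [13] put forward the *maximum contrast rule*, according to which a structure with maximal gap takes only the two extreme values. On the basis of numerical optimisation, Sigmund and Hougaard [16] conjectured more precisely that the optimal TM structure for the $m$-th gap consists of $m$ elliptic rods. First order optimality conditions do give $\varepsilon\in\{1,C\}$ wherever a certain switching function is non-zero. The difficulty is that this function may vanish on a large set.

Regarding the optimal value, comparison with a homogeneous medium yields $\mathcal J_m\le C$. Rechtsman and Torquato [14] proposed a method for obtaining upper bounds on photonic gaps. To our knowledge, the growth rate of the widest TM gap has not been determined in the literature.

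### 1.3 Main results of the paper

#### 1.3.1 The widest gap

**Theorem 1.**

1. *Let $\varepsilon\in\mathcal A_C$, not necessarily periodic, and let $(\alpha;\beta)$ be a gap. For every $s\in(0;1)$,*
$$\frac\beta\alpha\le2\,\frac{1+s}{1-s}\,\log\frac{(1+s)C}{s^2}.\tag{1}$$
*In particular, $\beta/\alpha\le2\log C+4\log\log C+20$ if $C\ge e^2$.*
2. *For every $\Gamma$ and $m$ there is a constant $c$ such that, for all large $C$,*
$$\max_{\mathcal A_C(\Gamma)}\mathcal J_m\ge2\log C-8\log\log C-c .$$

Thus, to leading order, nothing is gained by changing the lattice or the band index, or by using quasicrystals or disordered media.

#### 1.3.2 The singular arc

The profile of Maxwell's fish-eye is
$$W(y):=\frac8{(1+|y|^2)^2}.$$

**Theorem 2.** *Fix $\Gamma$ and $m\ge1$. Let $C_j\to\infty$ and let $\varepsilon_j$ solve $(\mathbf P_{C_j})$. Along a subsequence, there are points $x_j$ and radii $r_j\to0$ such that*
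$$\beta_m(\varepsilon_j)\,r_j^2\,\varepsilon_j(x_j+r_j\,\cdot)\longrightarrow W\quad\text{strongly in }L^1_{loc}(\mathbb R^2).\tag{2}$$
*Consequently, there exists $C_0=C_0(\Gamma,m)$ such that, for $C\ge C_0$:*

1. *every solution of $(\mathbf P_C)$ has a singular arc of positive measure;*
2. *the supremum of $\mathcal J_m$ over two-phase crystals equals the value of $(\mathbf P_C)$ and is not attained.*

**Remark 1.** Theorem 2 shows that the maximum contrast rule and the rod conjecture fail for the TM gap-to-midgap ratio at high contrast, for every lattice and every band index. The number of inclusions predicted in [16] is nevertheless correct (see Proposition 1).

**Remark 2.** Strong convergence in (2) is essential, because fine two-phase mixtures can converge weakly to $W$. The weak convergence follows from near-optimality alone, whereas the strong convergence uses exact optimality.

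## 2 Proof of Theorem 1

### 2.1 Notations and plan of the proof

Fix a parallelogram $Y$ centred at the origin and set $Q_R:=RY$. For a parallelogram $Q$, let $N_N(Q,\lambda)$ and $N_D(Q,\lambda)$ be the numbers of eigenvalues $\le\lambda$ of $-\Delta u=\mu\varepsilon u$ in $Q$, with Neumann and Dirichlet conditions respectively. Throughout the paper, $L:=\log C$.

We bound $N_N$ from below and $N_D$ from above, both in terms of $\int\varepsilon$. Across a gap the two counts agree up to a boundary term, and the unknown quantity $\int\varepsilon$ cancels.

We use the following theorem of Karpukhin, Nadirashvili, Penskoi and Polterovich [6]. If $0=\mu_0<\mu_1\le\dots$ are the Laplace eigenvalues of a smooth metric $g$ on $\mathbb S^2$, then
$$\mu_N\operatorname{Area}(g)\le8\pi N\qquad(N\ge1).\tag{3}$$

### 2.2 Three counting estimates

**Lemma 1.** *For every $\lambda>0$, $N_N(Q,\lambda)\ge\frac\lambda{8\pi}\int_Q\varepsilon$.*

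*Proof.* Let $N=N_N(Q,\lambda)\ge1$. Transport the measure $\varepsilon\mathbf 1_Q\,dx$ to $\mathbb S^2$ by stereographic projection, which preserves Dirichlet integrals. Approximate its density a.e. by smooth, positive, uniformly bounded densities.

By (3), the first $N+1$ normalised eigenfunctions of the corresponding conformal metrics are bounded in $H^1(\mathbb S^2)$. A subsequence therefore converges weakly in $H^1$ and strongly in $L^2$. The limits, restricted to $Q$, are orthonormal in $L^2(Q,\varepsilon\,dx)$, and on their span the Rayleigh quotient is at most $8\pi N/\int_Q\varepsilon$. By the min-max principle, this number bounds the $(N+1)$-th Neumann eigenvalue, which exceeds $\lambda$. ∎

**Lemma 2.** *For $\lambda>0$ and $s\in(0;1)$,*
$$N_D(Q,\lambda)\le\frac{1+s}{1-s}\,\frac\lambda{4\pi}\,\log\frac{(1+s)C}{s^2}\int_Q\varepsilon .$$

*Proof.* We use the Birman–Schwinger principle and split the resolvent into low and high frequencies. Set $\sigma=s\lambda$ and $\kappa=C(\lambda+\sigma)/s$. For $\tau>0$, define on $L^2(\mathbb R^2)$
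$$K_\tau:=\mathbf 1_Q\sqrt\varepsilon\,(-\Delta+\tau)^{-1}\sqrt\varepsilon\,\mathbf 1_Q .$$
Let $u$ be a real combination of the first $N_D(Q,\lambda)$ Dirichlet eigenfunctions, and let $f=\sqrt\varepsilon u$. Taking $v=u/(\lambda+\sigma)$ gives
$$\langle K_\sigma f,f\rangle=\sup_{v\in H^1(\mathbb R^2)}\int\big(2\varepsilon uv-|\nabla v|^2-\sigma v^2\big)\ge\frac{\|f\|_{L^2}^2}{\lambda+\sigma}.$$
Moreover $K_\kappa\le C/\kappa=s/(\lambda+\sigma)$. Hence the non-negative operator $K_\sigma-K_\kappa$ has at least $N_D(Q,\lambda)$ eigenvalues that are $\ge(1-s)/(\lambda+\sigma)$. Its trace is
$$\int_Q\varepsilon\cdot\int_{\mathbb R^2}\Big(\frac1{|p|^2+\sigma}-\frac1{|p|^2+\kappa}\Big)\frac{dp}{4\pi^2}=\frac1{4\pi}\log\frac\kappa\sigma\int_Q\varepsilon,$$
and $\kappa/\sigma=(1+s)C/s^2$. ∎

**Lemma 3.** *Let $0<\lambda<\lambda''$. For every large integer $\ell$ there is $c_\ell$ such that, for $R\in\ell\mathbb N$ large,*
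$$N_N(Q_R,\lambda)\le N_D(Q_R,\lambda'')+c_\ell R.\tag{4}$$
*If $(\alpha;\beta)$ is a gap, $\lambda''<\beta$ and $\lambda'>\alpha$, then for every large $\ell$ and every $R$,*
$$N_D(Q_R,\lambda'')\le N_D(Q_{R+2\ell},\lambda').\tag{5}$$

*Proof of (4).* Choose $\chi_1^2+\chi_2^2=1$ on $Q_R$, with $\chi_1=0$ on $\partial Q_R$, $\chi_2=0$ on $Q_{R-2\ell}$ and $|\nabla\chi_i|\le c/\ell$. The map $u\mapsto(\chi_1u,\chi_2u)$ preserves $\int\varepsilon|u|^2$. By the IMS localisation formula and $\varepsilon\ge1$, it increases the Rayleigh quotient by at most $c/\ell^2\le\lambda''-\lambda$.

The strip $Q_R\setminus Q_{R-2\ell}$ is a union of $O(R/\ell)$ translates of $\ell Y$. Since $\varepsilon\le C$, each of them has a bounded number of Neumann eigenvalues $\le\lambda''$. The min-max principle gives (4).

*Proof of (5).* Let $\|\cdot\|$ be the norm of $L^2(\varepsilon\,dx)$ and let $P$ be the spectral projection of $A_\varepsilon$ on $[0;\alpha]$. Choose $0\le\chi\le1$ with $\chi=1$ on $Q_R$, $\chi=0$ outside $Q_{R+2\ell}$ and $|\nabla\chi|\le c/\ell$.

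For $z$ in the resolvent set, $u=(z-A_\varepsilon)^{-1}f$ and $v=(\bar z-A_\varepsilon)^{-1}g$, we have
$$\big\langle[(z-A_\varepsilon)^{-1},\chi]f,g\big\rangle=\int\nabla\chi\cdot(u\nabla\bar v-\bar v\nabla u).$$
Integrating over a fixed circle that surrounds $[0;\alpha]$ and passes through the gap, we get $\|[P,\chi]\|\le c/\ell$.

Now let $u$ be a combination of the first $N_D(Q_R,\lambda'')$ Dirichlet eigenfunctions. Then $\|Pu\|^2\ge(1-\lambda''/\beta)\|u\|^2$ and $(1-\chi)Pu=[P,\chi]u$. Therefore
$$\|\chi Pu\|\ge(1-c/\ell)\|Pu\|,\qquad\|\nabla(\chi Pu)\|_{L^2}\le(\sqrt\alpha+c/\ell)\|Pu\| .$$
For $\ell$ large, the map $u\mapsto\chi Pu\in H^1_0(Q_{R+2\ell})$ is thus injective, and the Rayleigh quotient is at most $\lambda'$ on its range. ∎

### 2.3 The upper bound

For $\lambda<\beta$ and $\lambda'>\alpha$, Lemmas 1–3 give
$$\frac\lambda{8\pi}\int_{Q_R}\varepsilon\le\frac{1+s}{1-s}\,\frac{\lambda'}{4\pi}\log\frac{(1+s)C}{s^2}\int_{Q_{R+2\ell}}\varepsilon+c_\ell R .$$
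Divide by $\int_{Q_R}\varepsilon\ge R^2|Y|$ and let $R\to\infty$. Letting then $\lambda\to\beta$ and $\lambda'\to\alpha$ proves (1). The choice $s=1/L$ gives the second bound.

We record a by-product for periodic media. If $R$ is an integer and $\lambda''<\beta_m$, the periodic problem on $Q_R$ has at most $mR^2$ eigenvalues $\le\lambda''$. The same is then true of the Dirichlet problem. Lemma 1 and (4) yield
$$\beta_m(\varepsilon)\int_Y\varepsilon\le8\pi m\qquad\text{for all }\varepsilon\in\mathcal A_C(\Gamma).\tag{6}$$

### 2.4 The lower bound

Cut $Y$ into $m$ parallelograms $Y_i$ with centres $x_i$, and fix $R_0$ such that $B(x_i,R_0)\subset Y_i$. Define $r$ by $\pi(C-1)r^2=L^2$, and set $t_0=\sqrt{rR_0}$. Let
$$\rho_i(x):=\frac{C-1}{(1+|x-x_i|^2/r^2)^2},\qquad\varepsilon:=1+\sum_{i=1}^m\rho_i\mathbf 1_{B(x_i,t_0)}\quad\text{on }Y .$$
Then $\varepsilon\in\mathcal A_C(\Gamma)$, $\int_{\mathbb R^2}\rho_i=L^2$ and $\log(R_0/r)=L/2-\log L+O(1)$.

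**The upper edge.** Let $u\in H^1(Y_i)$ satisfy $\int_{B(x_i,t_0)}\rho_iu=0$, and set $E=\int_{Y_i}|\nabla u|^2$. In polar coordinates around $x_i$, there is $t\in(t_0;R_0)$ such that
$$\int_0^{2\pi}|\partial_\theta u(t,\theta)|^2d\theta\le\frac E{\log(R_0/t_0)}\le\frac{cE}L .$$
Extend $u|_{B(x_i,t)}$ to the plane by the bounded harmonic extension. The resulting function $\tilde u$ has energy at most $(1+c/L)E$. Since the first positive eigenvalue of the unit sphere is $2$,
$$\int_{B(x_i,t_0)}\rho_i|u|^2\le\min_{a\in\mathbb C}\int_{\mathbb R^2}\rho_i|\tilde u-a|^2\le\frac{L^2}{8\pi}\Big(1+\frac cL\Big)E .$$

The circular means of $u$ satisfy $|\bar u(t)-\bar u(R_0)|^2\le\frac E{2\pi}\log(R_0/t)$. Averaging against $\rho_i\mathbf 1_{B(x_i,t_0)}$ gives $|\bar u(R_0)|^2\le cLE$. By the Poincaré inequality, $\int_{Y_i}|u|^2\le cLE$.

We have imposed $m$ linear constraints in total, so that $\beta_m(\varepsilon)\ge\frac{8\pi}{L^2}(1-c/L)$.

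**The lower edge.** Consider the radial function that equals $1$ on $B(x_i,Lr)$, vanishes outside $B(x_i,R_0)$ and is harmonic in between. Its energy is $2\pi/(L/2-2\log L+O(1))$, and its squared weighted norm is at least $L^2-1$. These $m$ functions have disjoint supports and are admissible for every $k$. Hence
$$\mathcal J_m(\varepsilon)\ge4\Big(\frac L2-2\log L+O(1)\Big)\Big(1-\frac cL\Big)\ge2L-8\log L-c .$$
This concludes the proof of Theorem 1. ∎

## 3 Proof of Theorem 2

### 3.1 Notations and plan of the proof

We omit the index $j$, and $o(1)$ refers to $j\to\infty$. Constants may depend on $\Gamma$ and $m$. On the torus $\mathbb T=\mathbb R^2/\Gamma$, with distance $d$, we set
$$\alpha=\alpha_m(\varepsilon),\qquad\beta=\beta_m(\varepsilon),\qquad w=\beta\varepsilon,\qquad\mu=w\,dx,\qquad\delta=\alpha/\beta .$$
For the weight $w$ and every $k$, the first $m$ Bloch eigenvalues are $\le\delta$ and the others are $\ge1$. Theorem 1 and (6) give
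$$\delta L\to\tfrac12,\qquad\mu(\mathbb T)\le8\pi m,\qquad\beta\le c .\tag{7}$$
We write $B_R=B(0,R)$.

We first derive the optimality conditions. Next, using only (7), we show that $\mu$ splits into $m$ bubbles that converge weakly to $W$. Finally, the equation of the switching function upgrades the convergence on one of them.

### 3.2 First order optimality conditions

The band edges may be multiple and may be reached at several values of $k$. As for extremal metrics [10], we deal with this by a minimax argument.

**Lemma 4.** *Let $\varepsilon$ solve $(\mathbf P_C)$, with $\beta>\alpha$. There is a probability measure $\nu$ on the set of pairs $(u,v)$ of Bloch eigenfunctions with eigenvalues $\beta$ and $\alpha$, normalised by $\int_Yw|u|^2=\int_Yw|v|^2=1$, such that the switching function $\varphi:=\int(|u|^2-|v|^2)\,d\nu$ satisfies*
$$\varepsilon=1\ \text{ a.e. on }\{\varphi>0\},\qquad\varepsilon=C\ \text{ a.e. on }\{\varphi<0\}.\tag{8}$$

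*Proof.* By elliptic regularity, the set $\mathcal S$ of such pairs is compact for locally uniform convergence. Let $h\in\mathcal A_C(\Gamma)-\varepsilon$ and let $t>0$ be small. Let $u_t$ and $v_t$ be Bloch eigenfunctions for $\varepsilon+th$ at the band edges $\beta_t$ and $\alpha_t$, with $\int_Y\varepsilon|u_t|^2=\int_Y\varepsilon|v_t|^2=1$.

If $(\lambda_n,e_n)$ are the normalised eigenpairs for $\varepsilon$ at the quasi-momentum of $u_t$, then
$$(\lambda_n-\beta_t)\int_Y\varepsilon u_t\bar e_n=t\beta_t\int_Yhu_t\bar e_n .$$
Because the gap is open, the component of $u_t$ on the first $m$ bands is $O(t)$. In the same way, the component of $v_t$ on the other bands is $O(t)$ in $H^1(Y)$. It follows that
$$\beta_t\Big(1+t\int_Yh|u_t|^2\Big)\ge\beta-O(t^2),\qquad\alpha_t\Big(1+t\int_Yh|v_t|^2\Big)\le\alpha+O(t^2).$$
Optimality gives $\beta_t/\alpha_t\le\beta/\alpha$. Letting $t\to0$, we find $(u,v)\in\mathcal S$ with $\int_Yh(|u|^2-|v|^2)\ge0$.

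We apply the minimax theorem to the admissible $h$ and the probability measures on $\mathcal S$, which form two weak-$*$ compact convex sets. It provides a single $\nu$ such that $\int_Yh\varphi\ge0$ for all admissible $h$. This is (8). ∎

We regard $U=(u)$ and $V=(v)$ as maps with values in the Hilbert space $\mathcal H=L^2(\nu)$. Then $\varphi=|U|^2-|V|^2\in W^{2,2}_{loc}\cap C^1$, and
$$-\Delta U=wU,\qquad\int_Y|\nabla U|^2=\int_Yw|U|^2=1,\qquad\int_Y|\nabla V|^2=\delta,$$
$$\tfrac12\Delta\varphi=|\nabla U|^2-w|U|^2-|\nabla V|^2+\delta w|V|^2 .\tag{9}$$

### 3.3 Decomposition into bubbles

**Proposition 1.** *Assume (7). There are points $x_1,\dots,x_m$ and radii $r_1,\dots,r_m\to0$ such that the functions $w_i(y):=r_i^2w(x_i+r_iy)$ have the following properties.*

*(a) For every $R$, $w_i\to W$ strongly in $H^{-1}(B_R)$. Moreover, for $j$ large,*
$$\int w_i|f|^2\le c_R\int|\nabla f|^2\qquad\text{for all }f\in H^1_0(B_R).$$

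*(b) Let $v$ be a Bloch eigenfunction in the first $m$ bands with $\int_Yw|v|^2=1$, and let $v_i$ be its mean over $B(x_i,r_i)$. Then $8\pi\sum_i|v_i|^2\to1$, uniformly with respect to $v$.*

*Proof.* **Step 1: $m$ clusters of mass $8\pi$.** Fix $k_0$ outside the dual lattice, so that $H=(-i\nabla+k_0)^2$ is invertible on $L^2(\mathbb T)$. The operator $G=H^{-1}-(H+C)^{-1}$ is non-negative, and its kernel is continuous. We claim that, uniformly in $x,y$,
$$\frac{4\pi}LG(x,y)=\ell(x,y)+O(1/L),\qquad\ell(x,y):=\min\Big\{1,\frac2L\log_+\frac1{d(x,y)}\Big\}.$$
Indeed, $H^{-1}-(H+1)^{-1}$ has a bounded kernel. For $\tau\ge1$, the kernel of $(H+\tau)^{-1}$ is the $\Gamma$-periodisation of $\frac1{2\pi}e^{-ik_0\cdot z}K_0(\sqrt\tau|z|)$. The Bessel function $K_0$ decays exponentially and satisfies $K_0(t)=\log_+(1/t)+O(1)$. Since $|z|\log_+(1/|z|)$ is bounded, the phase only contributes to the remainder.

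Let $\mathcal K$ be the operator on $L^2(\mu)$ with kernel $\frac{4\pi}LG$. It is unitarily equivalent to $\frac{4\pi}L\sqrt w\,G\sqrt w$. The operator $\sqrt wH^{-1}\sqrt w$ has $m$ eigenvalues $\ge1/\delta$, while $\sqrt w(H+C)^{-1}\sqrt w\le\beta\le c$. By (7), $\mathcal K\ge0$ thus has $m$ eigenvalues $\ge8\pi-o(1)$. On the other hand,
$$\operatorname{Tr}\mathcal K=\mu(\mathbb T)+o(1)\le8\pi m+o(1).$$
Consequently,
$$\mu(\mathbb T)\to8\pi m,\qquad\|\mathcal K\|\to8\pi,\qquad\iint\ell^2\,d\mu\,d\mu=\operatorname{Tr}\mathcal K^2+o(1)\to m(8\pi)^2 .$$
We also have
$$\iint\ell\,d\mu\,d\mu=\langle\mathcal K1,1\rangle+o(1)\le\|\mathcal K\|\,\mu(\mathbb T)+o(1)\to m(8\pi)^2 .$$
Since $\ell^2\le\ell$, we deduce that $\langle\mathcal K1,1\rangle\to m(8\pi)^2$ and that
$$\iint\ell(1-\ell)\,d\mu\,d\mu\to0,\qquad\|\mathcal K1-8\pi\|_{L^2(\mu)}\to0 .$$
The last limit is obtained by expanding the square.

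For $a\in\{1/3,1/6\}$ we have $|\mathbf 1_{\{d<C^{-a}\}}-\ell|\le3\ell(1-\ell)$. Hence, for all $x$ outside a set of $\mu$-measure $o(1)$,
$$\mu(B(x,C^{-1/3}))=8\pi+o(1),\qquad\mu(B(x,C^{-1/6}))=8\pi+o(1).$$
As the total mass is $8\pi m+o(1)$, we can choose successively $m$ such points $z_1,\dots,z_m$ at mutual distances $\ge C^{-1/6}$. Each ball $D_i=B(z_i,C^{-1/3})$ has mass $8\pi+o(1)$, and the complement of their union has mass $o(1)$.

**Step 2: a Poincaré inequality on each cluster.** Let $\chi_i$ be the logarithmic cut-off equal to $1$ on $B(z_i,C^{-1/4})$ and to $0$ outside $B(z_i,C^{-1/5})$. These functions have disjoint supports, and
$$\int|\nabla\chi_i|^2=O(1/L),\qquad\int\chi_i^2\,d\mu\to8\pi .$$
For each $k$, extend them as Bloch functions. In $L^2(\mu)$, let $\Pi_k$ be the orthogonal projection onto their span, and $P_k$ the projection onto the first $m$ eigenfunctions. Then $\|(1-P_k)\chi_i\|^2\le\int|\nabla\chi_i|^2\to0$. Both projections have rank $m$, so
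$$\eta:=\sup_k\|P_k-\Pi_k\|\to0 .\tag{10}$$
Take $k=0$ and use $\int|\nabla g|^2\ge\|(1-P_0)g\|^2$. For every real $g\in H^1(\mathbb T)$ vanishing outside $\operatorname{supp}\chi_i$, we obtain
$$q(g):=\int|\nabla g|^2+\frac{\big(\int g\chi_i\,d\mu\big)^2}{\int\chi_i^2\,d\mu}-(1-\eta)\int g^2d\mu\ \ge0 .\tag{11}$$

**Step 3: proof of (a).** We follow Hersch's argument [3], in the quantitative form used in [7]. The inverse stereographic projection
$$\xi(y)=\frac{(2y,|y|^2-1)}{1+|y|^2}$$
satisfies $|\xi|=1$, $|\nabla\xi|^2=W$ and $\int W=8\pi$. Identify $\operatorname{supp}\chi_i$ with a disc in the plane. Hersch's lemma states that an absolutely continuous finite measure on the sphere can be centred by a Möbius transformation. Up to a rotation, this provides $x_i\in\mathbb R^2$ and $r_i>0$ with
$$\int\xi\Big(\frac{x-x_i}{r_i}\Big)\chi_i^2\,d\mu=0 .$$
The ball $D_i$ carries all but $o(1)$ of this measure, so the oscillation of $\xi((\cdot-x_i)/r_i)$ on $D_i$ stays bounded away from zero. This oscillation is at most $cC^{-1/3}/\max\{r_i,\operatorname{dist}(x_i,D_i)\}$. Hence $r_i+|x_i-z_i|=O(C^{-1/3})$. In particular, for fixed $R$ and large $j$, $\chi_i=1$ on $B(x_i,Rr_i)$.

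Set $g_a=\chi_i\,\xi_a((\cdot-x_i)/r_i)$ for $a=1,2,3$. Then $\int g_a\chi_i\,d\mu=0$ and
$$0\le\sum_aq(g_a)\le8\pi+\int|\nabla\chi_i|^2-(1-\eta)\int\chi_i^2\,d\mu\to0 .$$
We now work in the variable $y=(x-x_i)/r_i$. For $f\in H^1_0(B_R)$, apply the Cauchy–Schwarz inequality for the non-negative form $q$ to $g_a$ and $\xi_af$, and sum over $a$. Since $\sum_a\nabla\xi_a\cdot\nabla(\xi_af)=Wf$, we get
$$\Big|\int\big(W-(1-\eta)w_i\big)f\Big|\le o(1)\Big(\int|\nabla f|^2+\int w_if^2\Big)^{1/2}.\tag{12}$$
Taking $f$ smooth, and using that $w_i$ has bounded mass, we see that $w_i\to W$ locally in the sense of measures. Therefore
$$\limsup\int_{B_R}w_i\le\int_{B_R}W<8\pi .$$
Inserting $(\int w_if)^2\le\int_{B_R}w_i\int w_if^2$ in (11) gives $\int w_if^2\le c_R\int|\nabla f|^2$. With this bound, (12) yields the convergence in $H^{-1}(B_R)$.

**Step 4: proof of (b).** By (10), there are coefficients $a_i$ with $\|v-\sum_ia_i\chi_i\|_{L^2(\mu)}\to0$, so that $8\pi\sum_i|a_i|^2\to1$. The energy of $v$ is at most $\delta\to0$. In the variable $y$, this gives $v-v_i\to0$ in $H^1(B_2)$. By (a) and a cut-off, $\int_{B_1}w_i|v-v_i|^2\to0$. As $\int_{B_1}w_i\to4\pi$, we conclude that $a_i-v_i\to0$. All these estimates are uniform in $v$. ∎

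### 3.4 Back to the proof

Let $V_i\in\mathcal H$ be the mean of $V$ over $B(x_i,r_i)$. Integrating (b) against $\nu$ gives $8\pi\sum_i|V_i|^2\to1$. Along a subsequence, we may therefore fix $i$ such that $|V_i|\to b>0$.

From now on we work in the variable $y=(x-x_i)/r_i$ and write $w$ for $w_i$. Equations (9) and $-\Delta U=wU$ are unchanged. By (8),
$$w=w_-:=\beta r_i^2\ \text{ a.e. on }\{\varphi>0\},\qquad w=w_+:=C\beta r_i^2\ \text{ a.e. on }\{\varphi<0\}.$$
We have $w_-\to0$. Since $w\le w_+$ and $w\to W$ weakly, we also have $\liminf w_+\ge\max W=8$.

Fix $R\ge1$, and let $\zeta\in C_c^\infty(B_{2R})$ be non-negative and equal to $1$ on $B_R$.

**Step 1: limits of $U$ and $V$.** We have $V-V_i\to0$ in $H^1(B_{2R};\mathcal H)$, so $|V|\to b$ in $L^2(B_{2R})$. The bounds $\int|\nabla U|^2\le1$ and $\int w|U|^2\le1$, combined with (a) and $\int_{B_1}w\to4\pi$, bound the mean of $U$. Thus $U$ is bounded in $H^1(B_{2R};\mathcal H)$.

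Let $\tilde U$ solve $-\Delta\tilde U=WU$ in $B_{2R}$, with $\tilde U=U$ on the boundary. For $f\in W_0^{1,3}(B_{2R};\mathcal H)$, we have $\|\langle U,f\rangle\|_{H^1_0}\le c\|f\|_{W^{1,3}}$. By (a),
$$-\Delta(U-\tilde U)=(w-W)U\to0\quad\text{in }W^{-1,3/2}(B_{2R};\mathcal H).$$
The $L^p$ estimates for the Laplacian extend to Hilbert-valued functions, with constants independent of $\mathcal H$, by the Marcinkiewicz–Zygmund theorem [2]. Hence $U-\tilde U\to0$ in $W^{1,3/2}$, and $\tilde U$ is bounded in $W^{2,p}_{loc}$ for every $p<\infty$.

Along a subsequence, the scalar functions $|\tilde U|^2$ and $|\nabla\tilde U|^2$ converge locally uniformly, say to $\rho\in W^{2,p}_{loc}$ and $e$. Passing to the limit in the equation for $|\tilde U|^2$ gives
$$\Delta\rho=2e-2W\rho .\tag{13}$$
Moreover, $|U|\to\sqrt\rho$ in $L^2_{loc}$ and $|\nabla U|^2\to e$ locally in measure.

**Step 2: $\rho\le b^2$.** The function $s=(|U|-|V|)_+$ is bounded in $H^1(B_{2R})$, and $w=w_-$ a.e. on $\{s>0\}$. Therefore
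$$\int W\zeta s\le w_-\int\zeta s+\|w-W\|_{H^{-1}(B_{2R})}\|\zeta s\|_{H^1_0}\to0 .$$
Since $s\to(\sqrt\rho-b)_+$, we get $\rho\le b^2$ on $\operatorname{supp}\zeta$. In particular, $\varphi_+\to0$ in $L^1(\operatorname{supp}\zeta)$.

**Step 3: an inequality on $\{\varphi\ge0\}$.** Kato's inequality $\Delta\varphi_+\ge\mathbf 1_{\{\varphi>0\}}\Delta\varphi$ and (9) give
$$\int_{\{\varphi>0\}}\zeta|\nabla U|^2\le\frac12\int\varphi_+\Delta\zeta+w_-\int\zeta|U|^2+\int\zeta|\nabla V|^2\to0 .$$
On $\{\varphi=0\}$ we evaluate the equation of the switching function, as is usual on a singular arc (compare [8, 11] in a parabolic setting). There $\Delta\varphi=0$ a.e., so (9) yields $|\nabla U|^2\le w|U|^2+|\nabla V|^2$. Setting $g=|\nabla V|^2+\mathbf 1_{\{\varphi>0\}}|\nabla U|^2$, we have proved that
$$|\nabla U|^2\le w|U|^2+g\quad\text{a.e. on }\{\varphi\ge0\},\qquad g\to0\text{ in }L^1(B_R).\tag{14}$$

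**Step 4: strong convergence.** Along a further subsequence, $|U|^2\to\rho$, $|V|\to b$, $|\nabla U|^2\to e$ and $g\to0$ a.e. in $B_R$. Since $\Delta\rho=0$ a.e. on $\{\rho=b^2\}$, equation (13) gives $e=b^2W$ a.e. on that set. We claim that
$$\liminf w(y)\ge W(y)\quad\text{for a.e. }y\in B_R .$$

- Along the indices for which $\varphi(y)<0$, we have $w(y)=w_+$, and $\liminf w_+\ge8\ge W(y)$.
- If $\varphi(y)\ge0$ for infinitely many indices, then $\rho(y)\ge b^2$. By Step 2, $\rho(y)=b^2$, and hence $e(y)=b^2W(y)$. Passing to the limit in (14) along these indices gives $b^2W(y)\le b^2\liminf w(y)$.

This proves the claim. By dominated convergence, $(W-w)_+\to0$ in $L^1(B_R)$. Since $\int_{B_R}w\to\int_{B_R}W$, we obtain
$$\int_{B_R}|w-W|=\int_{B_R}(w-W)+2\int_{B_R}(W-w)_+\to0 .$$
A diagonal argument in $R$ proves (2).

**Conclusion.** Suppose that $(\mathbf P_{C_j})$ had a two-phase solution for some sequence $C_j\to\infty$. The left-hand side of (2) would then take only two values. An a.e. limit of such functions takes at most two values, whereas $W$ is strictly decreasing in $|y|$. This contradiction proves assertion 1.

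Two-phase crystals are weak-$*$ dense in $\mathcal A_C(\Gamma)$, and $\mathcal J_m$ is weak-$*$ continuous. The two suprema therefore coincide, and assertion 2 follows from assertion 1. ∎

## 4 Conclusion, open problems and possible extensions

### 4.1 Regarding the threshold

The constant $C_0(\Gamma,m)$ comes from a compactness argument and is not explicit. Our results do not decide whether optimal crystals are two-phase at the moderate contrasts used in the computations of [9, 16].

### 4.2 The next term and the position of the lenses

Theorem 1 determines the optimal value up to $O(\log\log C)$. The positions of the $m$ bubbles are invisible at this precision, since the construction of Section 2.4 works for any fixed distinct centres. Deciding whether they are related to centroidal Voronoi tessellations, as suggested in [16], would require a finer expansion.

### 4.3 Other polarisations

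Both proofs rely on the conformal invariance of the Dirichlet integral in the plane. They do not apply to transverse electric waves, where the control enters the principal part, nor to the three-dimensional Maxwell system.
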